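\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\F{\mathbb{F}}\def\Q{\mathbb{Q}}
\def\Fc{\mathcal{F}}\def\Tc{\mathcal{T}}\def\Mc{\mathcal{M}}\def\Yc{\mathcal{Y}}
\def\Cc{\mathcal{C}}\def\Ec{\mathcal{E}}\def\Lc{\mathcal{L}}\def\Qc{\mathcal{Q}}
\def\one{\mathbf{1}}

\title{A mean-field exit contract problem, and\\ Bank--El Karoui's representation without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

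\begin{document}
\maketitle

\begin{abstract}
We consider the design of one exit contract for a large population of heterogeneous agents, who are exposed to an arbitrary common noise and interact through the proportion of agents that have already left. No monotonicity is imposed on the interaction. We first prove that Bank--El Karoui's representation theorem remains true when the generator is continuous and coercive but not increasing. For ordered agents, the same argument shows that the strong equilibria of every contract form a nonempty complete lattice. We next reduce the design problem to a control problem, construct an optimal contract with a unique equilibrium, and show that the values of the $n$-agent problems converge at rate $1/n$. Finally, the lattice theorem is extended to agents with idiosyncratic Brownian noise, convex rewards and an arbitrary additive interaction. This extension rests on a supermodularity property of the inverse first-passage problem.
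\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60G40, 60G07, 91A16, 91A55, 91B41

\section{Introduction}

A regulator phasing out fossil-fuel plants, or an employer offering voluntary redundancy, usually has to post the same terms to everybody. He, Tan and Zou \cite{HTZ1} describe such terms by an optional process $Y$, called an exit contract, which pays $Y_\tau$ to an agent who leaves at time $\tau$. They find the optimal contract for finitely many agents who have ordered rewards and do not affect each other. They leave open the case of a large population of interacting agents, which is the subject of this paper. Here an agent of type $\ell\in(0,1]$ solves
$$
\sup_{\tau}~\E\Big[\int_0^\tau f(t,\ell,m_t)\,dt+Y_\tau\Big],
$$
where $m_t$ is the proportion of agents who have left by time $t$. The reward $f$ increases with $\ell$, and its dependence on $m_t$ is arbitrary. For instance, the closure of some plants raises the price earned by the others but weakens their supply chain, and either effect may dominate.

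The first difficulty is to know whether the agents have any equilibrium response to a given contract. They play a mean-field game of timing with common noise, in the sense of Carmona, Delarue and Lacker \cite{CDL} and Nutz \cite{Nutz}. Since the contract is written on a given filtration, one needs a \emph{strong} equilibrium, for which $m$ is adapted to that filtration. For a general common noise, strong equilibria are known to exist under strategic complementarity, that is, when exits always encourage further exits. We refer to \cite{CDL}, Dianetti, Ferrari, Fischer and Nendel \cite{DFFN}, He, Tan and Zou \cite{HTZ2}, and Ferrari and Pajola \cite{FP}; see also Cosso, D'Andolfi and Dumitrescu \cite{CDD} for lattices of randomized equilibria. Without complementarity, \cite{CDL} obtains only weak equilibria. The strong $\varepsilon$-equilibria of \cite{HTZ2} and the strong randomized equilibria of \cite{FP} require a common noise generated by a countable partition, which excludes Brownian motion.

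The main tool in \cite{HTZ1,HTZ2,FP} is the theorem of Bank and El Karoui \cite{BEK}. It provides an optional process $L$ such that, for every stopping time $S$,
\begin{equation}\label{eq:BEK}
Y_S=\E\Big[Y_T+\int_S^T h\Big(t,\sup_{S\le s<t}L_s\Big)dt\,\Big|\,\Fc_S\Big].
\end{equation}
In \cite{BEK}, and in all extensions known to us, such as \cite{BB,HTZ2}, the generator $h$ is increasing in its last variable. The generator relevant to our game is $h(t,x)=f(t,x,x)$, which is not. Our first main result, Theorem \ref{thm:rep}, states that this hypothesis can be removed. Its counterpart for the game, Theorem \ref{thm:lattice}, states that the strong equilibria of any contract form a nonempty complete lattice, in any filtration. The proof has two steps. We show that the equilibria depend on $f$ only through its diagonal. We then replace $f$ by a reward which has the same diagonal and exhibits complementarity, so that Tarski's theorem \cite{Tarski} applies. The formula for this reward is borrowed from Godunov's numerical flux for conservation laws \cite{Godunov}. A static precedent is the observation of Milgrom and Roberts \cite{MR} that scalar equilibrium equations have extremal solutions without being monotone.

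We then solve the principal's problem in Theorem \ref{thm:principal}. Its value is that of a control problem over $m$, and it is attained. If payments may be indexed on $m_t$, it is attained by a contract with a unique equilibrium. This contract is a dynamic version of the insurance scheme of Dybvig and Spatt \cite{DS} and of the insulating tariff of Weyl \cite{Weyl}. For $n$ agents, we prove that pure Nash equilibria exist, and that the best-case and worst-case values both converge at rate $1/n$.

Our other main result, Theorem \ref{thm:private}, concerns agents who also carry independent Brownian noises. Such agents overtake each other, so that the reduction to the diagonal is lost. We prove that the strong equilibria still form a nonempty complete lattice if the reward is the sum of an increasing convex function of the private state and an arbitrary continuous function of $m_t$. To our knowledge, strong equilibria were not known to exist in this setting. The key step is an inequality for the inverse first-passage problem, studied among others by Anulova \cite{Anulova} and by Ekstr\"om and Janson \cite{EJ}: the total reward of the surviving agents is a supermodular function of the prescribed survival curve.

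Section \ref{sec:mf} contains the formulation, the representation theorem, the solution of the design problem and two examples. The finite population is treated in Section \ref{sec:n}, and idiosyncratic noise in Section \ref{sec:private}. Some standard facts are collected in the Appendix.

\section{Exit contract problem with interacting agents}\label{sec:mf}

We fix $T<\infty$, a complete probability space $(\Omega,\Fc,\P)$ and a filtration $\F=(\Fc_t)_{t\in[0,T]}$, which carries the common noise. Only the usual conditions are assumed on $\F$. Let $\Tc$ be the set of $[0,T]$-valued stopping times, and $\Tc_S:=\{\tau\in\Tc:\tau\ge S\}$.

A \emph{rate} is a progressively measurable process $r$ with $\E\int_0^T|r_t|dt<\infty$. We denote by $\Cc$ the set of functions $\phi(t,\omega,x)$ which are progressively measurable, continuous in $x\in[0,1]$, and such that $\sup_x|\phi(\cdot,x)|$ is a rate. An optional process $Y$ of class (D) is \emph{upper semicontinuous in expectation} (USCE) if $\limsup_k\E[Y_{\tau_k}]\le\E[Y_\tau]$ whenever $\tau_k$ converges monotonically to $\tau$ in $\Tc$. Given such a $Y$ and a rate $r$, we set
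$$
J_r(\tau):=\E\Big[Y_\tau+\int_0^\tau r_t\,dt\Big],
$$
and we say that $\tau$ is \emph{$r$-optimal} in $\Tc_S$ if it maximizes $J_r$ over $\Tc_S$.

Let $I$ be either $(0,1]$ or $\R$, with closure $\bar I$ in $[-\infty,\infty]$. A \emph{flow} is an adapted, nondecreasing and right-continuous process $m:[0,T)\times\Omega\to\bar I$. Its \emph{passage times} are
$$
\tau^m_x:=\inf\{t: m_t\ge x\}\wedge T,\qquad x\in I.
$$
They are nondecreasing and left-continuous in $x$. We write $\Mc_S(I)$ for the set of flows equal to $\inf I$ on $[0,S)$, and $\Mc:=\Mc_0((0,1])$. Each $\Mc_S(I)$ is a complete lattice, the infimum of a family $(m^\alpha)$ being $t\mapsto\inf_{s\in\Q\cap(t,T)}\operatorname{ess\,inf}_\alpha m^\alpha_s$.

\subsection{Mathematical formulation}

\begin{assumption}\label{ass:f}
The function $f(t,\omega,\ell,x)$ is progressively measurable, continuous in $(\ell,x)\in[0,1]^2$ and strictly increasing in $\ell$, and $\sup_{\ell,x}|f(\cdot,\ell,x)|$ is a rate. Moreover, $g\in\Cc$ and $\xi\in L^1(\Fc_T)$.
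\end{assumption}

We write $\hat f(t,x):=f(t,x,x)$ for the diagonal of $f$.

\subsubsection{The game between the agents}

Let $\Yc$ be the set of optional USCE processes of class (D) with $Y_T\ge\xi$. A \emph{contract} is a pair $(Y,w)\in\Yc\times\Cc$. An agent leaving at $\tau$ receives $Y_\tau$, followed by a pension at rate $w(t,m_t)$. We call the contract \emph{plain} if $w=0$, as in \cite{HTZ1}. In all cases an agent who stays until $T$ is paid at least $\xi$, which is the participation constraint of \cite{HTZ1}. Types are uniformly distributed on $(0,1]$. Given $m\in\Mc$, the agent of type $\ell$ solves
\begin{equation}\label{eq:agent}
\sup_{\tau\in\Tc}~\E\Big[\int_0^\tau f(t,\ell,m_t)\,dt+Y_\tau+\int_\tau^T w(t,m_t)\,dt\Big].
\end{equation}
By Lemma \ref{lem:stop}, the solutions are nondecreasing in $\ell$, and they are unique for all but countably many $\ell$. So $m$ is consistent with optimal behaviour exactly when the agents who have left at time $t$ are those of type $\ell\le m_t$.

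\begin{definition}
A flow $m\in\Mc$ is a (strong) \emph{equilibrium} of $(Y,w)$ if $\tau^m_\ell$ solves \eqref{eq:agent} for every $\ell\in(0,1]$. The set of equilibria is denoted by $\Ec(Y,w)$.
\end{definition}

\subsubsection{The principal's problem}

The principal earns $g(t,m_t)$ per unit of time, so that her payoff is
$$
\Pi(Y,w,m):=\E\Big[\int_0^T g(t,m_t)\,dt-\int_0^1\Big(Y_{\tau^m_\ell}+\int_{\tau^m_\ell}^T w(t,m_t)\,dt\Big)d\ell\Big].
$$
As there may be many equilibria, we consider three values:
$$
V^{\rm best}:=\sup_{(Y,w)}\sup_{m\in\Ec(Y,w)}\Pi(Y,w,m),\qquad
V^{\rm worst}:=\sup_{(Y,w)}\inf_{m\in\Ec(Y,w)}\Pi(Y,w,m),
$$
$$
V^{\rm early}:=\sup_{Y\in\Yc}\Pi\big(Y,0,\max\Ec(Y,0)\big).
$$
In the last one, the contract is plain and the agents play the earliest equilibrium. This corresponds to the choice of the smallest optimal stopping times in \cite{HTZ1}. The next theorem shows that these definitions make sense.

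\subsection{Equilibria and the representation theorem}

\begin{theorem}\label{thm:lattice}
Under Assumption \ref{ass:f}, the set $\Ec(Y,w)$ is a nonempty complete lattice for every contract $(Y,w)$. It depends on $(f,w)$ only through $\hat f-w$.
\end{theorem}

The representation theorem uses an unbounded set of levels.

\begin{assumption}\label{ass:h}
The function $h(t,\omega,x)$ is progressively measurable and continuous in $x\in\R$, and $h(t,\omega,x)\to\pm\infty$ as $x\to\pm\infty$. For every $x\in\R$,
\begin{equation}\label{eq:hint}
\E\int_0^T\Big(\sup_{y\le x}h(t,y)^++\sup_{y\ge x}h(t,y)^-\Big)dt<\infty .
\end{equation}
\end{assumption}

We then set $h(t,\pm\infty):=\pm\infty$. In the rest of this subsection, either $I=\R$ and $h$ satisfies Assumption \ref{ass:h}, or $I=(0,1]$ and $h\in\Cc$. Let $\Lc_S(h)$ be the set of $m\in\Mc_S(I)$ such that $r_t:=h(t,m_t)\one_{\{t\ge S\}}$ is a rate and all passage times of $m$ are $r$-optimal in $\Tc_S$.

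\begin{theorem}\label{thm:rep}
Let $h$ satisfy Assumption \ref{ass:h}, and let $Y$ be optional, of class (D) and USCE. There exists an optional process $L$ with values in $[-\infty,\infty)$ such that, for every $S\in\Tc$:

\noindent{\rm(i)} $\E\int_S^T|h(t,\sup_{S\le s<t}L_s)|\,dt<\infty$, and the representation \eqref{eq:BEK} holds;

\noindent{\rm(ii)} the flow $t\mapsto\sup_{S\le s\le t}L_s$ is the greatest element of $\Lc_S(h)$.
\end{theorem}

\begin{remark}
If $h$ is increasing, \eqref{eq:hint} says only that each $h(\cdot,x)$ is a rate. Theorem \ref{thm:rep} therefore contains the existence theorem of \cite{BEK} for the Lebesgue measure, and our proof does not use that theorem. Uniqueness cannot survive: if $Y=0$ and $h$ depends only on $x$, every zero of $h$ gives a constant solution $L$.
\end{remark}

We prepare the proofs with two lemmas. The first one passes from local to global optimality.

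\begin{lemma}\label{lem:splice}
Let $S=\theta_0\le\theta_1\le\dots\le\theta_N\le\theta_{N+1}=T$ be stopping times and $r^1,\dots,r^N$ be rates. Assume that, for $1\le j\le N$, the time $\theta_j$ maximizes $J_{r^j}$ among the stopping times between $\theta_{j-1}$ and $\theta_{j+1}$. Fix $i\in\{1,\dots,N\}$, and let $r$ be a rate such that
$$
r\ge r^j\ \text{ on }[\theta_{j-1},\theta_j)\ \text{ for }j\le i,\qquad
r\le r^j\ \text{ on }[\theta_j,\theta_{j+1})\ \text{ for }j\ge i.
$$
Then $\theta_i$ is $r$-optimal in $\Tc_S$.
\end{lemma}

\begin{proof}
For $\sigma\in\Tc_S$, let $\sigma_j:=(\sigma\vee\theta_j)\wedge\theta_{j+1}$. A pathwise telescoping gives
$$
J_r(\sigma)-J_r(\theta_i)=\sum_{j=1}^i\big(J_r(\sigma_{j-1})-J_r(\theta_j)\big)+\sum_{j=i}^N\big(J_r(\sigma_j)-J_r(\theta_j)\big).
$$
Replacing $r$ by $r^j$ in the $j$-th term of either sum can only increase this term, and makes it nonpositive.
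\end{proof}

The second lemma shows that only the reward of the marginal agent matters.

\begin{lemma}\label{lem:diag}
Let $m\in\Mc_S(I)$, and let $(r^x)_{x\in I}$ be rates which are continuous and nondecreasing in $x$. Set $r_t:=\lim_{x\to m_t}r^x_t\in[-\infty,\infty]$ for $t\ge S$, and $r_t:=0$ for $t<S$. The following are equivalent:

\noindent{\rm(a)} for every $x\in I$, the time $\tau^m_x$ is $r^x$-optimal in $\Tc_S$;

\noindent{\rm(b)} $r$ is a rate and, for every $x\in I$, the time $\tau^m_x$ is $r$-optimal in $\Tc_S$.
\end{lemma}

\begin{proof}
Fix $x\in I$ and write $\tau:=\tau^m_x$. We have $r\le r^x$ on $[S,\tau)$ and $r\ge r^x$ on $[\tau,T)$. Hence (b) implies (a).

Assume (a). Let $(G_k)$ be an increasing sequence of finite subsets of $I$, which contain $x$ and have a dense union. When $m_t<x$, let $y^k_t$ be the smallest point of $G_k$ strictly above $m_t$. When $m_t\ge x$, let $y^k_t$ be the largest point of $G_k$ not above $m_t$. Set $\rho^k_t:=r^{y^k_t}_t$. Lemma \ref{lem:splice}, applied to the passage times at the points of $G_k$, shows that $\tau$ is $\rho^k$-optimal in $\Tc_S$. As $k\to\infty$, $\rho^k$ decreases to $r$ on $[S,\tau)$ and increases to $r$ on $[\tau,T)$. By monotone convergence, for all $\sigma\in\Tc_S$,
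$$
\E[Y_\sigma]+\E\int_\tau^{\sigma\vee\tau}r_t\,dt+\E\int_{\sigma\wedge\tau}^{\tau}(-r_t)\,dt\le\E[Y_\tau].
$$
Both integrands are bounded below by $-|r^x|$. The choices $\sigma=T$ and $\sigma=S$ thus show that $r$ is a rate, and (b) follows.
\end{proof}

We now introduce a function with diagonal $h$ which is monotone in each variable. For $x,y\in\bar I$ with $x$ finite, let
\begin{equation}\label{eq:sharp}
h^\sharp(t,x,y):=\arctan x-\arctan y+
\begin{cases}
\min_{z\in[x,y]}h(t,z),& x\le y,\\
\max_{z\in[y,x]}h(t,z),& x\ge y.
\end{cases}
\end{equation}
This function is continuous and strictly increasing in $x$, it is decreasing in $y$, and it tends to $h(t,y)$ as $x\to y$, also when $y=\pm\infty$. For every flow $m$, the process $h^\sharp(x,m):=(h^\sharp(t,x,m_t))_t$ is a rate. When $I=\R$, this follows from \eqref{eq:hint}.

\begin{proposition}\label{prop:tarski}
The set $\Lc_S(h)$ is a nonempty complete lattice. Its greatest element dominates every $m\in\Mc_S(I)$ such that
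\begin{equation}\label{eq:sub}
J_{h^\sharp(x,m)}(\sigma)\le J_{h^\sharp(x,m)}(\tau^m_x)\qquad\text{for all }x\in I\text{ and }\sigma\in\Tc_{\tau^m_x}.
\end{equation}
\end{proposition}

\begin{proof}
Let $m\in\Mc_S(I)$. By Lemma \ref{lem:stop}(iii), there is a unique flow $\Theta(m)\in\Mc_S(I)$ whose passage time at each $x$ is $h^\sharp(x,m)$-optimal in $\Tc_S$, and this passage time $\theta_x$ is the smallest optimal one. If $m$ increases, the rates decrease, so that the times $\theta_x$ decrease by Lemma \ref{lem:stop}(i). Thus $\Theta$ is order-preserving. By Lemma \ref{lem:diag}, its set of fixed points is $\Lc_S(h)$. The first claim now follows from Tarski's theorem (Theorem \ref{thm:tarski}).

Assume \eqref{eq:sub}, and write $J=J_{h^\sharp(x,m)}$. Then
$$
J(\theta_x\wedge\tau^m_x)=J(\theta_x)+J(\tau^m_x)-J(\theta_x\vee\tau^m_x)\ge J(\theta_x),
$$
so that $\theta_x\le\tau^m_x$ by minimality. Hence $m\le\Theta(m)$, and Theorem \ref{thm:tarski} gives the second claim.
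\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Up to a constant, \eqref{eq:agent} is the stopping problem with rate $r^\ell_t=f(t,\ell,m_t)-w(t,m_t)$. Lemma \ref{lem:diag} gives
\begin{equation}\label{eq:EL}
\Ec(Y,w)=\Lc_0(\hat f-w),
\end{equation}
and we conclude by Proposition \ref{prop:tarski}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Let $m^S$ be the greatest element of $\Lc_S(h)$, and denote its passage times by $\tau^S_x$.

\emph{Step 1: representation at a fixed $S$.} Let $r_t:=h(t,m^S_t)\one_{\{t\ge S\}}$. Since $r$ is a rate and $m^S$ is nondecreasing, $m^S$ is finite on $(S,T)$. Hence $\tau^S_x\downarrow S$ as $x\downarrow-\infty$, and $\tau^S_x\uparrow T$ as $x\uparrow\infty$. As $Y$ is USCE, both $S$ and $T$ are $r$-optimal in $\Tc_S$. For $A\in\Fc_S$,
$$
J_r(S\one_A+T\one_{A^c})+J_r(T\one_A+S\one_{A^c})=J_r(S)+J_r(T),
$$
so these four numbers are equal. Since $A$ is arbitrary,
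\begin{equation}\label{eq:repS}
Y_S=\E\Big[Y_T+\int_S^T h(t,m^S_t)\,dt\,\Big|\,\Fc_S\Big].
\end{equation}

\emph{Step 2: consistency in $S$.} We claim that, for all $S,S'\in\Tc$ and $x\in\R$,
\begin{equation}\label{eq:K}
\tau^{S'}_x\le\tau^S_x\quad\text{on }A:=\{S'\le\tau^S_x\}.
\end{equation}
As $A\in\Fc_{\tau^S_x}$, the time $\theta:=\tau^S_x\one_A+T\one_{A^c}$ belongs to $\Tc_{S'}$. Define $m\in\Mc_{S'}(\R)$ by $m:=-\infty$ on $[0,\theta)$ and $m:=m^S$ on $[\theta,T)$. Then $\tau^m_y=\tau^S_{x\vee y}$ on $A$, and $\tau^m_y=T$ on $A^c$. Given $\sigma\ge\tau^m_y$, let $\sigma':=\sigma\one_A+\tau^S_{x\vee y}\one_{A^c}$. By the monotonicity of $h^\sharp$ and Lemma \ref{lem:diag},
$$
J_{h^\sharp(y,m)}(\sigma)-J_{h^\sharp(y,m)}(\tau^m_y)\le J_{h^\sharp(x\vee y,m^S)}(\sigma')-J_{h^\sharp(x\vee y,m^S)}(\tau^S_{x\vee y})\le0 .
$$
So $m$ satisfies \eqref{eq:sub}, and $m\le m^{S'}$. This proves \eqref{eq:K}. Using \eqref{eq:K} also with $S$ and $S'$ exchanged, we obtain
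\begin{equation}\label{eq:C}
\tau^S_x\le\tau^{S'}_x\ \text{ on }\{S\le S'\},\qquad
\tau^S_x=\tau^{S'}_x\ \text{ on }\{S\le S'\le\tau^S_x\}.
\end{equation}

\emph{Step 3: aggregation.} Fix $x\in\Q$. By \eqref{eq:C} and Theorem \ref{thm:DL}, there is an optional process $U^x$ such that $U^x_S=\E[\tau^S_x|\Fc_S]$ for all $S\in\Tc$. Consider the optional set $D_x:=\{(t,\omega):U^x_t(\omega)=t\}$. For every $S\in\Tc$, the events $\{S\in D_x\}$ and $\{\tau^S_x=S\}$ coincide a.s. By \eqref{eq:C}, it follows that $\tau^S_x\in D_x$ a.s., and that no stopping time belongs to $D_x\cap[S,\tau^S_x)$ with positive probability. By the optional section theorem, the latter set is evanescent. Therefore $\tau^S_x=\min\{t\ge S:t\in D_x\}$ a.s.

Set $L_t:=\sup\{x\in\Q:t\in D_x\}$ for $t<T$, and $L_T:=0$. This process is optional, and a.s., for all $t\in[S,T)$,
$$
\sup_{S\le s\le t}L_s=\sup\{x\in\Q:\tau^S_x\le t\}=m^S_t<\infty .
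$$
This proves (ii). The suprema over $[S,t]$ and $[S,t)$ differ for at most countably many $t$, so (i) follows from \eqref{eq:repS}.
\end{proof}

\subsection{Solving the principal's problem}

For $m\in\Mc$, let
$$
K(m):=\E\Big[\int_0^T\big(g(t,m_t)-m_t\,\hat f(t,m_t)\big)dt-\xi\Big],\qquad V:=\sup_{m\in\Mc}K(m).
$$

\begin{theorem}\label{thm:principal}
Under Assumption \ref{ass:f}, the following statements hold.

\noindent{\rm(i)} The functional $K$ has a maximizer $m^*\in\Mc$, and $V^{\rm best}=V^{\rm worst}=V$.

\noindent{\rm(ii)} The flow $m^*$ is an equilibrium of the plain contract $Y^*_t:=\E[\xi+\int_t^T\hat f(s,m^*_s)ds\,|\,\Fc_t]$, and it is the only equilibrium of the contract
\begin{equation}\label{eq:indexed}
Y^\circ_t:=\E[\xi|\Fc_t],\qquad w^\circ(t,x):=f(t,m^*_t,x).
\end{equation}
In both cases, the payoff of the principal is $V$.

\noindent{\rm(iii)} Suppose that there is a continuous $\varphi:[0,1]\to\R$ such that $\hat f(t,x)-\hat f(t,y)$ always has the same sign as $\varphi(x)-\varphi(y)$. Let
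$$
R:=\{0\}\cup\{x\in(0,1]:\varphi(x)<\varphi(y)\text{ for all }y\in(x,1]\}.
$$
Then a flow is the earliest equilibrium of a plain contract if and only if it takes its values in $R$, and $V^{\rm early}$ is the supremum of $K$ over these flows.
\end{theorem}

\begin{proof}
(i) and (ii). We have $K(m\vee m')+K(m\wedge m')=K(m)+K(m')$, and $K$ is continuous along monotone sequences. Lemma \ref{lem:max} provides $m^*$.

Let $m\in\Ec(Y,w)$. By \eqref{eq:EL}, $\tau^m_\ell$ is at least as good as $T$ for the rate $(\hat f-w)(t,m_t)$. Hence
$$
\E\Big[Y_{\tau^m_\ell}+\int_{\tau^m_\ell}^Tw(t,m_t)\,dt\Big]\ge\E\Big[\xi+\int_{\tau^m_\ell}^T\hat f(t,m_t)\,dt\Big].
$$
Since $\int_0^1\one_{\{\tau^m_\ell\le t\}}d\ell=m_t$, an integration in $\ell$ gives
\begin{equation}\label{eq:upper}
\Pi(Y,w,m)\le K(m).
\end{equation}
Under $Y^*$, every stopping time is optimal for the rate $\hat f(t,m^*_t)$, so that $m^*\in\Ec(Y^*,0)$ by \eqref{eq:EL}. Under \eqref{eq:indexed}, $Y^\circ$ is a martingale and, for any $m$, the rate $f(t,\ell,m_t)-w^\circ(t,m_t)$ has the sign of $\ell-m^*_t$. Thus $\tau^{m^*}_\ell$ solves \eqref{eq:agent} whatever $m$ is. By the uniqueness in Lemma \ref{lem:stop}(iii), $\Ec(Y^\circ,w^\circ)=\{m^*\}$. For both contracts, \eqref{eq:upper} is an equality at $m^*$. Hence $V\le V^{\rm worst}\le V^{\rm best}\le V$, where the middle inequality uses Theorem \ref{thm:lattice}.

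(iii) Let $\rho(0):=0$, and for $x>0$ let $\rho(x)$ be the largest minimizer of $\varphi$ on $[x,1]$. Then $\rho$ is nondecreasing, $\rho(x)\ge x$, and $R$ is the set of fixed points of $\rho$. Let $m=\max\Ec(Y,0)$, and let $m'$ be the right-continuous version of $\rho(m)$. Each time $\tau^{m'}_y=\inf\{\tau^m_x:\rho(x)\ge y\}$ is a monotone limit of passage times of $m$, so it is optimal for the rate $\hat f(t,m_t)$. For a.e.\ $t\ge\tau^{m'}_y$,
$$
\hat f^\sharp(t,y,m'_t)\le\hat f(t,m'_t)\le\hat f(t,m_t).
$$
Hence $m'$ satisfies \eqref{eq:sub}, and $\rho(m)\le m'\le m$. So $m$ takes its values in $R$.

Conversely, let $m$ take its values in $R$. Set $v_t:=\hat f(t,m_t)$ if $m_t>0$, and $v_t:=\min_x\hat f(t,x)-1$ if $m_t=0$. For $Y_t:=\E[\xi+\int_t^Tv_s\,ds|\Fc_t]$ and any rate $r$, we have $J_r(\tau)=J_r(0)+\E\int_0^\tau(r_t-v_t)dt$. By \eqref{eq:EL}, $m\in\Ec(Y,0)$, and $\Pi(Y,0,m)=K(m)$. Let $\bar m\ge m$ be the earliest equilibrium. Comparing $\tau^{\bar m}_x$ with $T$ gives
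$$
\E\int_0^T\one_{\{\bar m_t\ge x\}}\big(\hat f(t,\bar m_t)-v_t\big)dt\le0,\qquad x\in(0,1].
$$
The integrand is nonnegative, and it is positive where $\bar m_t\ge x$ and $\bar m_t>m_t$. Therefore $\bar m=m$. Together with \eqref{eq:upper}, this gives the formula for $V^{\rm early}$.
\end{proof}

\subsection{Discussion and examples}

When $f$ does not depend on $x$, the problem $\sup K$ is the continuum version of the control problem in \cite{HTZ1}. In that case $R=[0,1]$ and the three values coincide. With interaction, plain contracts can do strictly worse.

\begin{example}\label{ex:gap}
Let $f(t,\ell,x)=\ell-2x$, $g(t,x)=x-2x^2$ and $\xi=0$. Then $K(m)=\E\int_0^Tm_t(1-m_t)dt$, so that $m^*\equiv1/2$ and $V=T/4$. On the other hand, $\hat f(t,x)=-x$ and $R=\{0,1\}$. In the earliest equilibrium of any plain contract, all agents leave together, and $V^{\rm early}=0$.
\end{example}

Theorem \ref{thm:lattice} is not a consequence of continuity alone. The next example, modelled on Tsirelson's equation \cite{Tsirelson}, shows that it fails if the reward depends on a past value of $m$.

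\begin{example}\label{ex:memory}
Let $T=1$, $Y=0$, and let $\F$ be generated by a Brownian motion $B$. Set $t_k:=2^{-k}$ and $\lambda(x):=\operatorname{dist}(x,2\mathbb Z)$. Let $U_k$ be a function of $B_{t_k}-B_{t_{k+1}}$ which is uniform on $[0,2]$. Type $\ell$ earns $\ell-\beta_t(m)$, where $\beta_0(m):=0$ and
$$
\beta_t(m):=t_k\big(1+\lambda(3m_{t_{k+1}}/t_k+U_k)\big),\qquad t\in[t_k,t_{k-1}),\quad k\ge1.
$$
This reward is bounded and $3$-Lipschitz in $m$. Since $\beta(m)$ is itself a flow, an equilibrium must satisfy $m=\beta(m)$. The variables $x_k:=m_{t_k}/t_k$ then satisfy $x_k=1+\lambda(\frac32x_{k+1}+U_k)$.

Suppose that $m$ is adapted. Replace the increments of $B$ on $[0,t_n]$ by those of an independent Brownian motion. Let $x'_k$ be the resulting variables, and $\delta_k:=|x_k-x'_k|$. The variables $x_n$ and $x'_n$ are independent and uniform on $[1,2]$, so $\E[\delta_n^{-1/2}]=8/3$. For $k<n$, let $d:=\lambda(\frac32\delta_{k+1})\ge\min(\frac32\delta_{k+1},\frac12)$. Given $(x_{k+1},x'_{k+1})$, the variable $\delta_k$ equals $d$ with probability $1-d$, and is otherwise uniform on $[0,d]$. Hence
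$$
\E\big[\delta_k^{-1/2}\big]=\E\big[d^{-1/2}+d^{1/2}\big]\le\sqrt{2/3}\;\E\big[\delta_{k+1}^{-1/2}\big]+3,
$$
and $\E[\delta_1^{-1/2}]\le17$ for every $n$. But the increments of $B$ after $t_n$ generate $\Fc_1$ as $n\to\infty$, so that $\delta_1\to0$ in $L^2$. This is a contradiction, and there is no strong equilibrium.
\end{example}

\section{A finite-population version and its convergence}\label{sec:n}

Consider $n$ agents of types $i/n$, $i=1,\dots,n$. Given their exit times $\tau_1,\dots,\tau_n\in\Tc$, let
$$
m^n_t:=\frac1n\sum_{j}\one_{\{\tau_j\le t\}},\qquad m^{-i}_t:=\frac1n\sum_{j\ne i}\one_{\{\tau_j\le t\}}.
$$
The exit times form a (pure, open-loop) \emph{Nash equilibrium} of $(Y,w)$ if each $\tau_i$ solves \eqref{eq:agent} with $\ell=i/n$ and $m=m^{-i}$. The principal then receives
$$
\E\Big[\int_0^Tg(t,m^n_t)\,dt-\frac1n\sum_{i=1}^n\Big(Y_{\tau_i}+\int_{\tau_i}^Tw(t,m^{-i}_t)\,dt\Big)\Big].
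$$

\begin{assumption}\label{ass:lip}
For some constant $\kappa>0$, the functions $f$ and $g$ are $\kappa$-Lipschitz in $x$, and $(\ell'-\ell)/\kappa\le f(t,\ell',x)-f(t,\ell,x)\le\kappa(\ell'-\ell)$ whenever $\ell\le\ell'$.
\end{assumption}

We define $V^{\rm best}_n$ and $V^{\rm worst}_n$ as before, using Nash equilibria and contracts for which $w$ is $\kappa$-Lipschitz in $x$. The constant $\kappa$ may be as large as desired, but it does not depend on $n$.

\begin{theorem}\label{thm:n}
Under Assumption \ref{ass:f}, every contract has a Nash equilibrium for every $n$. If Assumption \ref{ass:lip} also holds, there is a constant $C$ such that, for all $n$,
$$
V-\frac Cn\le V^{\rm worst}_n\le V^{\rm best}_n\le V+\frac Cn .
$$
The contract \eqref{eq:indexed} guarantees the lower bound.
\end{theorem}

\begin{proof}
(i) Let $r^j_t:=f(t,\frac jn,\frac{j-1}n)-w(t,\frac{j-1}n)$, $\tau_0:=0$ and $\tau_{n+1}:=T$. For $j=n,\dots,1$, let $\tau_j$ maximize $J_{r^j}$ among the stopping times not exceeding $\tau_{j+1}$; it exists by Lemma \ref{lem:stop}(i). We have $m^{-i}=(j-1)/n$ on $[\tau_{j-1},\tau_j)$ for $j\le i$, and on $[\tau_j,\tau_{j+1})$ for $j\ge i$. As $f$ is increasing in $\ell$, Lemma \ref{lem:splice} shows that $\tau_i$ is optimal for agent $i$.

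(ii) Under \eqref{eq:indexed}, the net rate of agent $i$ has the sign of $i/n-m^*_t$, whatever the others do. In any Nash equilibrium, this agent has therefore left at time $t<T$ if $i/n<m^*_t$, and has not if $i/n>m^*_t$. Hence $|m^n-m^*|\le1/n$. The expected average payment is $\E[\xi+\int_0^Tm^n_tf(t,m^*_t,(m^n_t-1/n)^+)dt]$, and the lower bound follows from Assumption \ref{ass:lip}.

(iii) Take any contract with $\kappa$-Lipschitz $w$, and any Nash equilibrium. Let $a^i_t:=f(t,i/n,m^{-i}_t)-w(t,m^{-i}_t)$. Since $|m^{-i}-m^{-j}|\le1/n$, we have $a^j>a^i$ when $j-i>2\kappa^2$, and then $\tau_i\le\tau_j$ by Lemma \ref{lem:stop}(ii). Rank the agents by exit time, breaking ties by index. Let $I_j$ be the agent of rank $j$, $\theta_j:=\tau_{I_j}$ and $\theta_{n+1}:=T$. By the above, $|I_j-j|\le2\kappa^2$.

The event $\{I_j=i\}$ belongs to $\Fc_{\tau_i}$, and agent $i$ does not gain by waiting until $\theta_{j+1}$ on it. Summing over $i$, we obtain
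$$
\E[Y_{\theta_j}]\ge\E\Big[Y_{\theta_{j+1}}+\int_{\theta_j}^{\theta_{j+1}}a^{I_j}_t\,dt\Big].
$$
On $[\theta_j,\theta_{j+1})$ we have $m^n=j/n$, and hence $a^{I_j}_t\ge(\hat f-w)(t,m^n_t)-C/n$. Summing from $j$ to $n$ gives
$$
\E\Big[Y_{\theta_j}+\int_{\theta_j}^Tw(t,m^n_t)\,dt\Big]\ge\E\Big[\xi+\int_{\theta_j}^T\hat f(t,m^n_t)\,dt\Big]-\frac{CT}n .
$$
We average over $j$ and use $|w(t,m^{-i}_t)-w(t,m^n_t)|\le\kappa/n$. After enlarging $C$, the payoff of the principal is at most $K(m^n)+C/n\le V+C/n$.
\end{proof}

\begin{remark}
Convergence to $V$ can fail if only plain contracts are allowed, even when the principal selects the equilibrium. Take the data of Example \ref{ex:gap} and $w=0$. For $i<j$ we have $a^i<a^j$ on $[\tau_j,\tau_i)$, so $\tau_i\le\tau_j$ by Lemma \ref{lem:stop}(ii). Then $a^{i+1}=a^i-1/n$ on $[\tau_i,\tau_{i+1})$, and the same lemma shows that all agents leave at a single time $\tau$. Agent $n$ could wait until $T$, so $\E[Y_\tau]\ge-\E[T-\tau]$. Since $g(t,0)=0$ and $g(t,1)=-1$, the principal gets at most $0$, whereas $V=T/4$. Nutz, San Martin and Tan \cite{NST} found, in another timing game, mean-field equilibria which are not limits of $n$-player equilibria. Here the \emph{optimal} equilibrium is of this kind, unless the contract is indexed on $m$.
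\end{remark}

\section{The problem with idiosyncratic noise}\label{sec:private}

Let $\Omega':=\R\times C([0,T])$ carry an integrable variable $X_0$ with an atomless law, and an independent Brownian motion $W$. The private state of an agent is
$$
X_t:=X_0+\int_0^t\varsigma(s)\,dW_s,
$$
where $\varsigma:[0,T]\to(0,\infty)$ is continuous. We work on $\Omega\times\Omega'$ with the product probability, still denoted by $\P$. Let $\bar\F$ be the usual augmentation of the filtration generated by $\F$, $X_0$ and $W$, and let $\bar\Tc$ be its set of $[0,T]$-valued stopping times. The sets $\Mc$, $\Cc$ and $\Yc$ still refer to the common filtration $\F$. In this section, $f$ has the following meaning.

\begin{assumption}\label{ass:private}
The function $f(t,\omega,z)$ is $\F$-progressively measurable, and it is convex and strictly increasing in $z\in\R$. The processes $f(t,X_t)$ and $f(t,z+X_t-X_0)$, $z\in\R$, are integrable for $dt\otimes\P$. Moreover, $\phi\in\Cc$.
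\end{assumption}

Given $Y\in\Yc$, a flow $m\in\Mc$ is a (strong) \emph{equilibrium for the interaction $\phi$} if $m_t=\P[\tau\le t\,|\,\Fc]$ for all $t<T$, where $\tau$ is a solution of
\begin{equation}\label{eq:agentX}
\sup_{\tau\in\bar\Tc}~\E\Big[\int_0^\tau\big(f(t,X_t)+\phi(t,m_t)\big)dt+Y_\tau\Big].
\end{equation}
A pension $w$ is covered by replacing $\phi$ with $\phi-w$. The choices $f=a_tz+b_t$ and $f=a_te^z+b_t$, with $\F$-adapted $a>0$ and $b$, cover rewards that follow a Brownian motion, an Ornstein--Uhlenbeck process or a geometric Brownian motion, driven by both noises.

\begin{theorem}\label{thm:private}
Under Assumption \ref{ass:private}, for every $Y\in\Yc$, the equilibria form a nonempty complete lattice. For each of them, \eqref{eq:agentX} has a unique solution.
\end{theorem}

We start with the inequality on which the proof rests. Let $Z_0$ be integrable and $Z_k:=Z_{k-1}+\gamma_k$, where $Z_0,\gamma_1,\dots,\gamma_N$ are independent and each $\gamma_k$ has a centred Gaussian density $n_k$. For $p$ in $\Delta:=\{1\ge p_1\ge\dots\ge p_N\ge0\}$, define
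\begin{equation}\label{eq:ifp}
u_0(z):=\P[Z_0>z],\qquad v_k:=n_k*u_{k-1},\qquad u_k:=v_k\wedge p_k,
\end{equation}
and $b_k:=\inf\{z:v_k(z)\le p_k\}\in[-\infty,\infty]$. Then $u_k$ is the tail function of the measure
$$
\mu^p_k:=\P[Z_k\in\cdot\,,\ Z_j>b_j\text{ for all }1\le j\le k],
$$
which has mass $p_k$. In other words, $(b_k)$ solves the inverse first-passage problem in discrete time, as in \cite{Anulova,EJ}.

\begin{lemma}\label{lem:super}
Let $F$ be nondecreasing and convex, with $F(Z_N)$ integrable. Then $G(p):=\int F\,d\mu^p_N$ is supermodular on $\Delta$, that is,
$$
G(p\vee p')+G(p\wedge p')\ge G(p)+G(p').
$$
\end{lemma}

\begin{proof}
By monotone approximation, we may assume that $F$ is bounded below. It is then a constant plus a positive mixture of functions $(z-c)^+$. A constant contributes a multiple of $p_N$. It thus suffices to consider $G(p)=\int_c^\infty u_N(z)dz$. This function is continuous, so we may work in the interior of $\Delta$.

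There, by induction and dominated convergence, $v_k$ is $C^1$ in $(z,p)$ and $\rho_k:=-\partial_zv_k>0$. Hence $b_k$ is finite and $C^1$ in $p$. Write $\partial_i$ for $\partial/\partial p_i$. Differentiating \eqref{eq:ifp} gives
\begin{equation}\label{eq:der}
\rho_{k+1}=n_{k+1}*(\rho_k\one_{(b_k,\infty)}),\qquad
\partial_iu_i=\one_{(-\infty,b_i)},\qquad
\partial_iu_k=\one_{(b_k,\infty)}\,\partial_iv_k\quad(k>i),
\end{equation}
and $\partial_iv_k=n_k*\partial_iu_{k-1}$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:b}
\partial_ib_{i+1}\ge\partial_ib_{i+2}\ge\dots\ge\partial_ib_N\ge0 .
\end{equation}
Fix $i$, and let $e_k:=\partial_iv_k/\rho_k\ge0$ for $k>i$. Differentiating $v_k(b_k)=p_k$ gives $\partial_ib_k=e_k(b_k)$. We show by induction that $e_k$ is nonincreasing in $z$. First,
$$
e_{i+1}(z)=\int_{-\infty}^{b_i}\frac{n_{i+1}(z-y)}{n_{i+1}(z-b_i)}\,dy\ \bigg/\int_{b_i}^{\infty}\frac{n_{i+1}(z-y)}{n_{i+1}(z-b_i)}\,\rho_i(y)\,dy .
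$$
The ratio of the Gaussian densities decreases in $z$ when $y<b_i$, and increases in $z$ when $y>b_i$. So $e_{i+1}$ is nonincreasing. Next, \eqref{eq:der} gives $e_{k+1}(z)=\int e_k\,d\pi_z$ for $k>i$, where $\pi_z$ is the probability measure with density proportional to $n_{k+1}(z-y)\rho_k(y)\one_{\{y>b_k\}}$. The family $(\pi_z)$ has a monotone likelihood ratio, so it is stochastically increasing in $z$. If $e_k$ is nonincreasing, then so is $e_{k+1}$. Moreover $e_{k+1}\le e_k(b_k)$, since $\pi_z$ is carried by $(b_k,\infty)$. This proves \eqref{eq:b}.

\emph{Step 2.} By \eqref{eq:der}, $\partial_ju_N$ is the density obtained by starting the random walk at time $j$ from the Lebesgue measure on $(-\infty,b_j)$, and killing it below $b_k$ at each time $k>j$. Therefore
\begin{align*}
\partial_jG&=\int_{-\infty}^{b_j}\P\big[y+Z_N-Z_j>c,\ \ y+Z_k-Z_j>b_k\text{ for all }j<k\le N\big]\,dy\\
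&=\E\Big[\Big((b_j-c+Z_N-Z_j)\wedge\min_{j<k\le N}(b_j-b_k+Z_k-Z_j)\Big)^+\Big].
\end{align*}
For $i<j<k$, both $b_j$ and $b_j-b_k$ are nondecreasing in $p_i$ by \eqref{eq:b}. Hence $\partial_i\partial_jG\ge0$ for $i\ne j$, in the sense of distributions. The parallelogram with vertices $p\wedge p'$, $p$, $p'$, $p\vee p'$ lies in the interior of $\Delta$. It is spanned by two nonnegative vectors with disjoint supports. Mollifying $G$ and integrating over this parallelogram gives the result.
\end{proof}

To pass to continuous time, we use randomized stopping times. Let $\Qc$ be the set of $\bar\F$-adapted, nonincreasing and right-continuous processes $q$ on $[0,T)$ with values in $[0,1]$. A stopping time $\tau$ corresponds to $q=\one_{[0,\tau)}$. Each $q\in\Qc$ defines a flow $m^q_t:=1-\E[q_t|\Fc]$ in $\Mc$. For $m\in\Mc$, let
$$
\Phi(m):=\sup\Big\{\E\int_0^Tq_tf(t,X_t)\,dt:\ q\in\Qc,\ m^q=m\Big\}.
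$$

\begin{lemma}\label{lem:Phi}
The supremum is attained. The functional $\Phi$ is bounded, supermodular, and upper semicontinuous along monotone sequences.
\end{lemma}

\begin{proof}
The set $\Qc$ is convex, bounded and closed in $L^2(dt\otimes\P)$, hence weakly sequentially compact. The maps $q\mapsto m^q$ and $q\mapsto H(q):=\E\int_0^Tq_tf(t,X_t)dt$ are weakly continuous on $\Qc$, and $q=1-m$ satisfies the constraint. This gives all claims except supermodularity.

Let $t_k:=kT/N$. For $q\in\Qc$, define $q^N\in\Qc$ by $q^N:=1$ on $[0,t_1)$ and $q^N:=q_{t_k}$ on $[t_k,t_{k+1})$, $1\le k<N$. Then $\int_0^T|q^N_t-q_t|dt\le T/N$. Hence $|H(q^N)-H(q)|\le\varepsilon_N$, where $\varepsilon_N\to0$ does not depend on $q$.

Given $m\in\Mc$, apply \eqref{eq:ifp} for each $\omega\in\Omega$, with $Z_k=X_{t_k}$ and $p_k=1-m_{t_k}(\omega)$. The level $b_k$ depends only on $p_1,\dots,p_k$, so it is $\Fc_{t_k}$-measurable. The process
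$$
\hat q^N_t:=\prod_{1\le j\le k}\one_{\{X_{t_j}>b_j\}},\qquad t\in[t_k,t_{k+1}),
$$
therefore belongs to $\Qc$. We have
$$
\Phi_N(m):=H(\hat q^N)=\E\int_0^{t_1}f(t,X_t)\,dt+\E\sum_{k=1}^{N-1}\int F_k\,d\mu^p_k,
$$
where $F_k(z):=\int_{t_k}^{t_{k+1}}\E[f(t,z+X_t-X_{t_k})\,|\,\Fc]\,dt$ is nondecreasing and convex. By Lemma \ref{lem:super}, $\Phi_N$ is supermodular.

It remains to prove that $\Phi_N(m)\to\Phi(m)$. Let $m^q=m$, and set $\tilde u_k(z):=\E[q^N_{t_k}\one_{\{X_{t_k}>z\}}|\Fc]$. Then $\tilde u_0=u_0$. Since $q^N$ is nonincreasing and $X_{t_k}-X_{t_{k-1}}$ is independent of $\Fc\vee\bar\Fc_{t_{k-1}}$, we have $\tilde u_k\le(n_k*\tilde u_{k-1})\wedge p_k$. By induction, $\tilde u_k\le u_k$. The corresponding measures have the same mass and $F_k$ is nondecreasing, so $H(q^N)\le\Phi_N(m)$. Hence $\Phi(m)\le\Phi_N(m)+\varepsilon_N$. Conversely, every weak limit point $q$ of $(\hat q^N)$ satisfies $m^q=m$, so that $\limsup_N\Phi_N(m)\le\Phi(m)$.
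\end{proof}

We deduce a comparison principle for games in which exits discourage further exits. The use of a potential in its proof is classical; see Bouveret, Dumitrescu and Tankov \cite{BDT} for games of timing.

\begin{proposition}\label{prop:comp}
Let $\psi\in\Cc$ be strictly increasing in $x$. There is exactly one equilibrium $m^\psi$ for the interaction $\psi$. If $\psi'$ is another such function and $\psi\le\psi'$, then $m^\psi\ge m^{\psi'}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the payment.} For $m\in\Mc$, with $m_{0-}:=0$ and $m_T:=1$, let
$$
P(m):=\E\int_{[0,T]}Y_t\,dm_t=\int_0^1\E[Y_{\tau^m_\ell}]\,d\ell .
$$
This functional is bounded and affine, and $P(m\vee m')+P(m\wedge m')=P(m)+P(m')$. If $m^k\to m$ monotonically, then for a.e.\ $\ell$ the times $\tau^{m^k}_\ell$ converge monotonically to $\tau^m_\ell$ a.s. By Fatou's lemma, $\limsup_kP(m^k)\le P(m)$. If $\tau\in\bar\Tc$ has conditional distribution function $m$ given $\Fc$, then $\E[Y_\tau]=P(m)$, and similarly for $|Y|$. So Lemma \ref{lem:stop} applies to $Y$ in $\bar\F$, and also in the smaller filtration $\F^W$ generated by $\F$ and $W$.

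\emph{Step 2: for every $\F$-adapted rate $a$, there is a unique $(f(\cdot,X)+a)$-optimal time in $\bar\Tc$.} For $z\in\R$, let $\theta_z$ be optimal for the rate $f(t,z+X_t-X_0)+a_t$ among $\F^W$-stopping times. It is independent of $X_0$. Conditioning on $X_0$ shows that it is also optimal in $\bar\Tc$. Choose $-\infty=z_0<\dots<z_k=\infty$ such that $\P[z_{j-1}<X_0<z_j]=1/k$, and set $\theta_{z_0}:=0$ and $\theta_{z_k}:=T$. By Lemma \ref{lem:stop}(ii), every $(f(\cdot,X)+a)$-optimal time lies between $\theta_{z_{j-1}}$ and $\theta_{z_j}$ on $\{z_{j-1}<X_0<z_j\}$. Two such times therefore satisfy
$$
\E|\tau-\tau'|\le\frac1k\sum_{j=1}^k\E[\theta_{z_j}-\theta_{z_{j-1}}]=\frac Tk ,
$$
and $k$ is arbitrary.

\emph{Step 3: existence.} Let $\Gamma_\psi(m):=\E\int_0^T\int_0^{m_t}\psi(t,x)\,dx\,dt$ and $\Psi_\psi:=\Phi+P-\Gamma_\psi$. By Lemma \ref{lem:Phi}, Step 1 and Lemma \ref{lem:max}, $\Psi_\psi$ is supermodular and has a maximizer $m$. Let $q$ attain $\Phi(m)$. Then $q$ maximizes
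\begin{equation}\label{eq:pot}
q'\mapsto H(q')+P(m^{q'})-\Gamma_\psi(m^{q'})
\end{equation}
over the convex set $\Qc$. Differentiating along segments, we see that $q$ also maximizes
\begin{equation}\label{eq:foc}
q'\mapsto\E\int_0^Tq'_t\,r_t\,dt+P(m^{q'})=\int_0^1J_r(\sigma'_u)\,du,
\end{equation}
where $r_t:=f(t,X_t)+\psi(t,m_t)$ and $\sigma'_u:=\inf\{t:q'_t\le u\}\wedge T$. So $\inf\{t:q_t\le u\}\wedge T$ is $r$-optimal for a.e.\ $u$. By Step 2, these times are all equal to the same $\tau\in\bar\Tc$. Hence $q=\one_{[0,\tau)}$, and $m$ is an equilibrium.

\emph{Step 4: uniqueness and comparison.} As $\psi$ is strictly increasing, $\Gamma_\psi$ is strictly convex. So \eqref{eq:pot} is concave, and all its maximizers have the same flow. If $m$ is an equilibrium with stopping time $\tau$, then $\one_{[0,\tau)}$ maximizes \eqref{eq:foc}, and hence \eqref{eq:pot} by concavity. Thus the equilibrium is unique, and it is the only maximizer of $\Psi_\psi$. Finally, for $m:=m^\psi$ and $m':=m^{\psi'}$,
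$$
\Psi_\psi(m\vee m')-\Psi_\psi(m)\ge\Psi_\psi(m')-\Psi_\psi(m\wedge m')\ge\Psi_{\psi'}(m')-\Psi_{\psi'}(m\wedge m')\ge0 .
$$
Hence $m\vee m'=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:private}]
For $m\in\Mc$, let $\psi_m(t,x):=\phi^\sharp(t,x,m_t)$, with the notation \eqref{eq:sharp}. This function belongs to $\Cc$, is strictly increasing in $x$, and is nonincreasing in $m$. By Proposition \ref{prop:comp}, the map $m\mapsto m^{\psi_m}$ is well defined and order-preserving on $\Mc$. Since $\psi_m(t,m_t)=\phi(t,m_t)$, its fixed points are exactly the equilibria for $\phi$. We conclude by Theorem \ref{thm:tarski}. The uniqueness of the stopping time is Step 2 above.
\end{proof}

\begin{remark}
The same proof solves the problem of a regulator for whom transfers are neutral. Let $g\in\Cc$ and $s(t,x):=g(t,x)+(1-x)\phi(t,x)$, and assume that $\partial_xs\in\Cc$. The total surplus is $\E[\int_0^\tau f(t,X_t)dt+\int_0^Ts(t,m_t)dt]$, where $m_t=\P[\tau\le t|\Fc]$. Step 3 does not use the monotonicity of $\psi$. Applied with $Y=0$ and $\psi=-\partial_xs$, it gives a pair $(\tau^*,m^*)$ which maximizes the surplus, and such that $\tau^*$ is optimal for the rate $f(t,X_t)-\partial_xs(t,m^*_t)$. The social optimum is therefore an equilibrium of the plain contract
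$$
Y_t=\E\Big[\xi+\int_t^T(\phi+\partial_xs)(u,m^*_u)\,du\,\Big|\,\Fc_t\Big].
$$
\end{remark}

\section{Conclusion}

The existence part of Bank--El Karoui's theorem does not require a monotone generator. Correspondingly, in the two classes of timing games studied here, strong equilibria exist for every common noise and every continuous dependence on the current proportion of exits. For ordered agents, this leads to a solution of the mean-field exit contract problem and to its approximation by finite populations.

Several questions remain open. We have computed $V^{\rm early}$ only under the sign condition of Theorem \ref{thm:principal}(iii). With idiosyncratic noise, we do not know whether the convexity of $f$ or the additive form of the interaction can be removed. In that setting, we have also not proved that an optimal contract exists when transfers are costly to the principal.

\appendix
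\section{Appendix}

\subsection{Lattices and aggregation}

\begin{theorem}[Tarski \cite{Tarski}]\label{thm:tarski}
The fixed points of an order-preserving map $\Theta$ of a complete lattice into itself form a nonempty complete lattice. The greatest fixed point dominates every $a$ such that $a\le\Theta(a)$.
\end{theorem}

\begin{theorem}[Dellacherie and Lenglart \cite{DL}]\label{thm:DL}
Let $(U(S))_{S\in\Tc}$ be uniformly bounded random variables, with $U(S)$ measurable for $\Fc_S$. Assume that $U(S)=U(S')$ a.s.\ on $\{S=S'\}$, and that $U(S)\le\E[U(S')|\Fc_S]$ whenever $S\le S'$. Then there is an optional process $U$ such that $U_S=U(S)$ a.s.\ for all $S\in\Tc$.
\end{theorem}

The next two lemmas are versions of standard arguments, which go back to Topkis \cite{Topkis}. We prove them in the form used above.

\begin{lemma}\label{lem:max}
Let $\Psi$ be a bounded supermodular function on a complete lattice, which is upper semicontinuous along monotone sequences. Then its maximizers form a nonempty sublattice, closed under monotone sequential limits.
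\end{lemma}

\begin{proof}
Let $d:=\sup\Psi-\Psi\ge0$, so that $d(a\vee b)+d(a\wedge b)\le d(a)+d(b)$. Choose $a_k$ with $d(a_k)\le2^{-k}$. Then $d(a_n\vee\dots\vee a_k)\le2^{1-n}$. Letting $k\to\infty$ and then $n\to\infty$ gives $d(\inf_n\sup_{k\ge n}a_k)=0$. The other claims follow from the same inequality and from semicontinuity.
\end{proof}

\subsection{Comparison of optimal stopping times}

\begin{lemma}\label{lem:stop}
Let $Y$ be optional, with $\sup_\tau\E|Y_\tau|<\infty$, and assume that $\tau\mapsto\E[Y_\tau]$ is upper semicontinuous along monotone sequences. Let $r$ and $r'$ be rates, and $S\in\Tc$.

\noindent{\rm(i)} Among the stopping times between two given ones, $J_r$ has a smallest maximizer, which is nondecreasing in $r$.

\noindent{\rm(ii)} Let $\tau$ be $r$-optimal and $\tau'$ be $r'$-optimal in $\Tc_S$, and let $A\in\Fc_S$. If $r<r'$ on $[\tau',\tau)$ on the event $A$, then $\tau\le\tau'$ on $A$.

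\noindent{\rm(iii)} Let $(r^x)_{x\in I}$ be rates, continuous and strictly increasing in $x$. There is a unique $m\in\Mc_S(I)$ such that $\tau^m_x$ is $r^x$-optimal in $\Tc_S$ for every $x$. Each $\tau^m_x$ is the smallest $r^x$-optimal time, and it is the only one for all but countably many $x$.
\end{lemma}

\begin{proof}
We have $J_r(\tau\vee\tau')+J_r(\tau\wedge\tau')=J_r(\tau)+J_r(\tau')$. By Lemma \ref{lem:max}, maximizers exist, and their essential infimum is a maximizer. If $\tau$ maximizes $J_r$ and $\tau'$ maximizes $J_{r'}$, then
$$
\big(J_r(\tau)-J_r(\tau\wedge\tau')\big)+\big(J_{r'}(\tau')-J_{r'}(\tau\vee\tau')\big)=\E\int_{\tau\wedge\tau'}^\tau(r_t-r'_t)\,dt,
$$
and both brackets are nonnegative. If $r\le r'$, they vanish, so $\tau\wedge\tau'$ maximizes $J_r$. This proves (i). Modifying $\tau$ and $\tau'$ only on $A$ gives $\E[\one_A\int_{\tau\wedge\tau'}^\tau(r_t-r'_t)dt]\ge0$, which proves (ii).

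For (iii), let $\theta_x$ be the smallest $r^x$-optimal time in $\Tc_S$, and $m_t:=\sup\{x\in I\cap\Q:\theta_x\le t\}$, with $\sup\emptyset:=\inf I$. Then $m\in\Mc_S(I)$ and $\tau^m_x=\lim_{y\uparrow x}\theta_y\le\theta_x$. This limit is $r^x$-optimal, by semicontinuity and dominated convergence. Hence $\tau^m_x=\theta_x$. By (ii), every $r^y$-optimal time lies between $\theta_y$ and $\theta_x$ when $y<x$. As passage times are left-continuous in the level, this gives the uniqueness of $m$. It also gives the uniqueness of the optimal time at each interior continuity point of the monotone function $x\mapsto\E[\theta_x]$.
\end{proof}

\end{document}
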